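# Wigner's Problem in Several Variables and the Dunkl Operator Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies Heisenberg's equations for $H=\frac12\sum P_j^2+V(Q_1,\dots,Q_n)$ when no commutation relation is assumed except that the positions commute. For a nondegenerate analytic potential, the solutions with diffuse position spectrum are all canonical if and only if $V$ has no mirror symmetry. When there are finitely many mirrors, the momenta are Dunkl operators, and the regular irreducible solutions are unitary lowest weight representations of rational Cherednik algebras. The canonical relations are also derived for every atom with at least two electrons. For the hydrogen atom the solutions depend on an arbitrary symmetric measure on the sphere.

## 1. Introduction

Wigner [18] asked whether the equations of motion

$$i[H,Q_j]=P_j,\qquad i[H,P_j]=-(\partial_jV)(Q),\qquad H=\tfrac12\sum_{j=1}^nP_j^2+V(Q),\tag{EM}$$

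imply the canonical relations $i[P_j,Q_l]=\delta_{jl}$. For $n=1$ and $V=x^2/2$ he found other solutions, the Bose-like oscillators. Yang [19] realized their momenta as differential-reflection operators; see also [12] and [10]. Rosenblum [15, Theorem 5.12] proved the uniqueness theorem: each irreducible Bose-like oscillator acts on some $L^2(\mathbb R,|x|^{2\mu}dx)$, $\mu>-\frac12$, with $iP$ the Dunkl operator of rank one.

In several variables the work known to us concerns particular solutions. Palev and Stoilova [13] construct solutions whose positions do not commute. De Bie, Oste and Van der Jeugt [3] study the symmetries of the oscillator equations with commuting positions and momenta, Dunkl's operators [5] being their main example. Buchstaber, Felder and Veselov [1, Theorem 2] show that operators already given in Dunkl's form commute only if they come from a Coxeter group.

We assume only (EM) and the commutativity of the $Q_j$, which is needed to define $V(Q)$. The reflections, the group and the form of the momenta are all deduced. The terms in the following summary are defined in 2.1 and 3.1.

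* For almost every polynomial $V$ of sufficiently high degree, an irreducible solution is either canonical or a particle at rest (Corollary 4.3).
* For an atom with two or more electrons, every diffuse irreducible solution is canonical (Corollary 4.4). For hydrogen this is far from true (Theorem 5.3).
* For a nondegenerate analytic $V$, every diffuse solution is canonical if and only if no reflection preserves $V$ (Corollary 5.6).
* If such a $V$ has finitely many mirrors, every diffuse, regular, irreducible solution satisfies
$$i[P_j,Q_l]=\delta_{jl}+\sum_\alpha k_\alpha\,\alpha_j\alpha_l\,s_\alpha ,$$
where the $s_\alpha$ represent the reflections of a finite reflection group preserving $V$. The solution is a unitary lowest weight module over the rational Cherednik algebra of that group.

The last statement, Theorem 5.5, is the principal result. It extends the uniqueness theorems of von Neumann and Rosenblum, and it reduces Wigner's problem for these potentials to Cherednik's unitarity problem [8]. We do not classify the solutions for every degenerate potential, nor, outside Corollary 4.3 and Theorem 5.3, those that charge a proper analytic subset.

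Section 2 contains the geometry. In section 3 we show that the momentum can connect two different points only if they are mirror images for $V$. Section 4 derives the commutation relations, and section 5 their representations.

## 2. Mirrors of a potential

Throughout, $V$ is real analytic on a connected open set $\Omega\subset\mathbb R^n$. For $x\ne y$ let $\sigma_{xy}$ be the affine reflection exchanging $x$ and $y$, and $\sigma'_{xy}$ its linear part.

**2.1 Definition.** i) $\mathfrak F_V$ is the smallest real vector space of functions that contains $V$ and is closed under $(f,g)\mapsto\nabla f\cdot\nabla g$. Put $G_x=\{\nabla f(x):f\in\mathfrak F_V\}$.

ii) $\mathfrak g_V$ is the Lie algebra generated by the vector fields $\nabla f$, $f\in\mathfrak F_V$. The set where $\mathfrak g_V$ fails to span $\mathbb R^n$ is denoted $Z_V$. We call $V$ **nondegenerate** if $Z_V\neq\Omega$.

iii) A **mirror** of $V$ is an affine reflection $\sigma$ with $V\circ\sigma=V$. Points $x\ne y$ form a **mirror pair** if $f(y)=f(x)$ and $\nabla f(y)=\sigma'_{xy}\nabla f(x)$ for all $f\in\mathfrak F_V$.

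**2.2 Remark.** If $V$ is nondegenerate, $Z_V$ lies in the zero set of a nonzero analytic function. The fields of $\mathfrak g_V$ are tangent to the hyperplane of any mirror, so this hyperplane lies in $Z_V$. In particular a nondegenerate polynomial has finitely many mirrors.

By Vandermonde's determinant, $\sum c_jx_j^2$ is nondegenerate when the $c_j$ are distinct and nonzero. Hence so is almost every polynomial of any given degree $d\ge2$. The invariant polynomials of a finite reflection group have arbitrary finite jets at a point off the reflecting hyperplanes, so every such group preserves nondegenerate polynomials. Central potentials are degenerate if $n\geq2$.

**2.3 Lemma.** *i) If $f,g\in\mathfrak F_V$, then $d^mf(\nabla g,\dots,\nabla g)\in\mathfrak F_V$ for all $m$.*

*ii) If $(x,y)$ is a mirror pair, then on a neighborhood of $x$ in $x+G_x$ we have $f\circ\sigma_{xy}=f$ for all $f\in\mathfrak F_V$.*

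*Proof.* Write $T_m(g_1,\dots,g_m)=d^mf(\nabla g_1,\dots,\nabla g_m)$. Then
$$\nabla g\cdot\nabla T_m(g,\dots,g)=T_{m+1}(g,\dots,g)+mT_m(\tfrac12|\nabla g|^2,g,\dots,g),$$
and i) follows by induction and polarization. By i), $f(x+t\nabla g(x))$ and $f(y+t\nabla g(y))$ have the same Taylor series in $t$. This gives ii). ∎

**2.4 Theorem.** *Let $d\ge\max(3,2n)$. Almost every polynomial $V$ of degree at most $d$ has finitely many critical points, satisfies $G_x=\mathbb R^n$ at all other points, and has no mirror pair.*

*Proof.* Put $f_0=V$ and $f_{m+1}=\nabla V\cdot\nabla f_m$. For $m\ge1$,
$$\nabla f_m=2\,d^{m+1}V(\nabla V,\dots,\nabla V,\cdot)+\text{terms involving derivatives of order at most }m .$$
Thus for fixed $x$ the map $V\mapsto(\nabla f_0(x),\dots,\nabla f_{2n-1}(x))$ is a submersion wherever $\nabla V(x)\ne0$. The $n\times2n$ matrices of rank less than $n$ have codimension $n+1$. Since $x$ has $n$ parameters, almost every $V$ has $G_x=\mathbb R^n$ at every noncritical point.

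For $x\ne y$, the conditions $\nabla V(x)=\nabla V(y)=0$, $V(x)=V(y)$ are $2n+1$ independent linear conditions on $V$. So almost every $V$ is injective on its critical set, which is then finite.

Invariance under a given reflection imposes at least $n+1$ independent conditions: for $x_1\mapsto-x_1$, the coefficients of $x_1$, $x_1^3$ and $x_1x_j$ ($j>1$) vanish. Reflections have $n$ parameters, so almost every $V$ has no mirror.

For $V$ with these three properties, the points of a mirror pair cannot be critical. But then $G_x=\mathbb R^n$, and 2.3 ii) produces a mirror. ∎

The potential of an atom with $m$ electrons and a fixed nucleus of charge $Z>0$ is
$$V=-\sum_j\frac Z{|x_j|}+\sum_{j<l}\frac1{|x_j-x_l|}=\sum_a\frac{c_a}{r_a},\qquad x=(x_1,\dots,x_m)\in(\mathbb R^3)^m .$$
The index $a$ runs over the single indices $j$ and the pairs $jl$, and $\Omega$ is the set where every $r_a>0$.

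**2.5 Theorem.** *For an atom with $m\ge2$ there is an open set $U\subset\Omega$, whose complement in $\Omega$ lies in the zero set of a nonzero analytic function, such that $U\times U$ contains no mirror pair.*

*Proof.* Put $\kappa_a=\nabla V\cdot\nabla\log r_a$. When $r_a$ alone tends to $0$, $\kappa_a$ has exact order $r_a^{-3}$ and the other $\kappa_b$ are $O(r_a^{-2})$. So the $\kappa_a$ are distinct functions. Let $U$ be the set where the $\kappa_a$ are distinct, the $|x_j|$ are distinct, no two $x_j$ are parallel, and $\dim G_x$ is maximal.

Suppose $x,y\in U$ and $f(x)=f(y)$ for all $f\in\mathfrak F_V$. By 2.3 i), $V(x+t\nabla V(x))=V(y+t\nabla V(y))$ for small $t$. Each side has the form $\sum c_aq_a(t)^{-1/2}$, where the $q_a$ are nonnegative polynomials of degree at most two. No two $q_a$ on the same side are proportional, because the $\kappa_a$ are distinct. Nonproportional polynomials of this kind have no common complex zero, so their inverse square roots are linearly independent. The terms therefore match one by one. Hence
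$$r_a(x)=r_{a'}(y)\quad\text{for some permutation }a\mapsto a',\tag{2.5.1}$$
and by the signs of the $c_a$ this permutation takes single indices to single indices.

It follows that the $r_a$ are locally constant on the common level manifolds of $\mathfrak F_V$ in $U$. So $G_x$ contains every $\nabla(x_j\cdot x_l)$. In particular it contains the vectors $x^{(j)}=(0,\dots,x_j,\dots,0)$ and $x$ itself.

Now let $(x,y)\in U\times U$ be a mirror pair and $\sigma=\sigma_{xy}$. By 2.3 ii), (2.5.1) applies to $w$ and $\sigma w$ for all $w\in G_x$ near $x$. There are finitely many permutations and the $r_a^2$ are polynomials, so for one permutation
$$r_a(w)=r_{a'}(\sigma w)\quad\text{for all }w\in G_x .\tag{2.5.2}$$
Taking $w=0$ shows that $\sigma$ is linear: $\sigma w=w-(\alpha\cdot w)\alpha$, with $\alpha\cdot x\ne0$.

If $j'=l\ne j$, the quadratic form $|w_j|^2-|w_l|^2$ vanishes on $G_x\cap\alpha^\perp$, so it has rank at most two on $G_x$. But its determinant on $x^{(j)},x^{(l)},\nabla(x_j\cdot x_l)$ is
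$$(|x_j|^2-|x_l|^2)\,|x_j\times x_l|^2\ne0 .$$
So $j'=j$ for all $j$, and (2.5.2) gives $2w_l\cdot\alpha_l=(\alpha\cdot w)|\alpha_l|^2$ on $G_x$ for every $l$.

Choose $j$ with $\alpha_j\cdot x_j\neq0$. Taking $w=x^{(j)}$ gives $\alpha_l=0$ for $l\ne j$. Fix such an $l$. The vectors $x^{(j)}$ and $x^{(l)}$ in (2.5.2) show that $(jl)'=jl$. Therefore $(\alpha_j\cdot w_j)(\alpha_j\cdot w_l)=0$ on $G_x$. The first factor is nonzero at $x$ and the second at $\nabla(x_j\cdot x_l)$, a contradiction. ∎

## 3. The equations of motion

As in [15], we work on a common invariant domain. Inner products are linear in the first variable.

**3.1 Definition.** i) Let $Q_1,\dots,Q_n$ be commuting selfadjoint operators on a Hilbert space $\mathfrak H\ne0$, whose joint spectral measure $E$ satisfies $E(\Omega)=I$. Let $P_1,\dots,P_n$ be symmetric operators on a dense subspace $\mathcal D$ that is invariant under all $P_j$, $Q_j$ and $g(Q)$, $g\in C_c^\infty(\mathbb R^n)$. For $U$ open, $\mathcal D_U$ denotes the vectors of $\mathcal D$ whose support with respect to $E$ is a compact subset of $U$.

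These data are a **solution** for $V$ if (EM) holds in the sense of forms on $\mathcal D_\Omega$. That is, $[A,B]$ is read as $\langle B\psi,A\phi\rangle-\langle A\psi,B\phi\rangle$.

ii) Put $S_{jl}=i[P_j,Q_l]$, $L=\frac12\sum P_j^2$ and $N=L+\frac12|Q|^2$. A solution is

* **canonical** if $S_{jl}=\delta_{jl}$;
* **irreducible** if $0$ and $I$ are the only projections commuting with all $Q_j$ and all closures $\overline{P_j}$;
* **diffuse** if $E$ vanishes on the zero set of every nonzero analytic function on $\Omega$, as it does when $E$ is absolutely continuous;
* **regular** if $N$ is essentially selfadjoint on $\mathcal D$.

Regularity is the hypothesis of the Rellich–Dixmier form of von Neumann's theorem [4]. It is not used before section 5.

If $E(U)=I$, then $\mathcal D_U$ is dense. It is a core for $g(Q)$ for each real $g\in C^\infty(U)$, being an invariant set of analytic vectors. Let $\mathfrak U$ be the unital $*$-algebra of operators on $\mathcal D$ generated by the $P_j$ and $Q_j$. An element of $\mathfrak U$ whose form vanishes on a dense subspace of $\mathcal D$ is zero, as one sees by taking adjoints. We use this without comment.

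**3.2 Kernels.** Let $u\in\mathfrak U$ and $\psi,\phi\in\mathcal D_\Omega$. The expression
$$\langle u\,h(Q)\psi,\bar g(Q)\phi\rangle=\langle h(Q)\psi,u^*\bar g(Q)\phi\rangle$$
is separately continuous in the test functions $g$ and $h$. By the Schwartz kernel theorem it is the value at $g(x)h(y)$ of a compactly supported distribution $K_{\psi,\phi}$ on $\Omega\times\Omega$.

For $F\in C^\infty(\Omega\times\Omega)$ let $F\bullet u$ be the form $(\psi,\phi)\mapsto K_{\psi,\phi}(F)$. A form determines its kernels, so sums of such forms make up a module over $C^\infty(\Omega\times\Omega)$. In it,
$$[u,g(Q)]=(g(y)-g(x))\bullet u,\qquad F\bullet I=F(Q,Q).$$
The **support** of $u$ is the closure of the union of the supports of the $K_{\psi,\phi}$. If $F\bullet u=0$, then $F$ vanishes on it.

Any smooth $g$ can be written $g(y)-g(x)=\sum_l(y_l-x_l)g_l(x,y)$, with $g_l$ smooth and $g_l(x,x)=\partial_lg(x)$. Hence for a form $A$ in the module,
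$$i[A,Q_l]=b_l(Q)\ \text{ for all }l\quad\Longrightarrow\quad i[A,g(Q)]=(b\cdot\nabla g)(Q).\tag{3.2.1}$$
In the same way, $AQ_l=(\sigma Q)_lA$ for all $l$ implies $Ag(Q)=g(\sigma Q)A$. All of this applies with $\Omega$ replaced by an open subset $U$ with $E(U)=I$.

**3.3 Lemma.** *In every solution,*
$$i[L,Q_j]=P_j,\qquad S_{jl}=S_{lj},\qquad[P_j,P_l]=0,\qquad[L,S_{jl}]=0,\tag{3.3.1}$$
*and $i[P_j,V(Q)]=(\partial_jV)(Q)$ as forms. Moreover, with $\|P\psi\|^2=\sum\|P_j\psi\|^2$,*
$$\|Pe^{i\xi\cdot Q}\psi\|\le\|P\psi\|+|\xi|\,\|\psi\|,\qquad\psi\in\mathcal D_\Omega,\ \xi\in\mathbb R^n .\tag{3.3.2}$$

*Proof.* The first equation of (EM) says that $P_j=i(y_j-x_j)\bullet L$. So
$$S_{jl}=-(y_j-x_j)(y_l-x_l)\bullet L,\tag{3.3.3}$$
which is symmetric in $j,l$. Multiplying the second equation by $i(y_l-x_l)$ gives
$$i[\,i[L,P_j],Q_l]=i(V(y)-V(x))\bullet S_{jl},$$
which is also symmetric. By Jacobi's identity, $i[L,S_{jl}]=i[\,i[L,P_j],Q_l]+i[P_j,P_l]$. Thus $[P_j,P_l]$ is symmetric in $j,l$, and so vanishes. Then $[L,P_j]=0$, and the remaining identities follow.

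Put $\psi_\xi=e^{i\xi\cdot Q}\psi$ and
$$\ell(\xi)=\|P\psi_\xi\|^2=2\,(e^{i\xi\cdot(y-x)}\bullet L)(\psi,\psi).$$
This function is smooth, and $\partial_j\ell=2\langle P_j\psi_\xi,\psi_\xi\rangle$. Hence $|\nabla\ell|\le2\ell^{1/2}\|\psi\|$, which gives (3.3.2). ∎

Call a real $f\in C^\infty(\Omega)$ **classical** if $i[P_j,f(Q)]=(\partial_jf)(Q)$ as forms for all $j$. Thus $V$ is classical. By the argument for (3.2.1), a smooth function of classical functions is classical.

**3.4 Properties of classical functions.** *Let $f$ be classical. Write $X=\nabla f(x)$, $Y=\nabla f(y)$ and $T=\sum_jS_{jj}$.*

*i) $|\nabla f|^2$ is classical. Consequently every member of $\mathfrak F_V$ is classical.*

*ii) $T$ is annihilated by $f(y)-f(x)$, by $(X+Y)\cdot(y-x)$, and by the components of $(Y-X)\wedge(y-x)$.*

*iii) $\sum_j(X_j+Y_j)\bullet S_{jl}=2(\partial_lf)(Q)$.*

*Proof.* We write $f$ for $f(Q)$. Let $\psi,\phi\in\mathcal D_\Omega$. Since $\mathcal D_\Omega$ is a core for $f$, the vector $P_j\psi$ lies in the domain of $f$, and $P_jf\psi=fP_j\psi-i(\partial_jf)\psi$. Substituting this in $i\langle P_lf\psi,P_j\phi\rangle-i\langle P_l\psi,P_jf\phi\rangle$ gives
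$$i[P_jP_l,f]=Y_l\bullet P_j+X_j\bullet P_l .$$
Let $D$ be the form $i[L,f]$. Antisymmetrizing, and taking the trace, we obtain
$$(Y_l-X_l)\bullet P_j=(Y_j-X_j)\bullet P_l,\qquad 2D=\sum_j(X_j+Y_j)\bullet P_j .\tag{3.4.1}$$
Also $i(y_l-x_l)\bullet D=i(f(y)-f(x))\bullet P_l=\partial_lf$. This proves iii), and by (3.2.1)
$$i[D,g]=\nabla f\cdot\nabla g .\tag{3.4.2}$$
From (3.4.1) and (3.4.2),
$$i(|Y|^2-|X|^2)\bullet P_j=2i(Y_j-X_j)\bullet D=2\nabla f\cdot\nabla\partial_jf=\partial_j|\nabla f|^2 .$$
With polarization this proves i).

For ii), note that $T=-|y-x|^2\bullet L$ and $|y-x|^2\bullet D=0$. The first assertion follows from the definition of $D$. The other two follow on inserting $P_j=i(y_j-x_j)\bullet L$ in (3.4.1). ∎

For a vector field $A$ on $\Omega$, let $\widetilde A$ be the field $(A(x),A(y))$ on $\Omega\times\Omega$.

**3.5 Lemma.** *Let $A\in\mathfrak g_V$. If $\sum F_{jl}\bullet S_{jl}=g(Q)$, then $\sum(\widetilde AF_{jl})\bullet S_{jl}=(Ag)(Q)$. Moreover,*
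$$\sum_j(A_j(x)+A_j(y))\bullet S_{jl}=2A_l(Q).\tag{3.5.1}$$

*Proof.* The first property passes to sums and brackets, so we may take $A=\nabla f$ with $f$ classical. Let $D=i[L,f]$. Given $\psi\in\mathcal D_\Omega$, take a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the support of $\psi$. By (3.4.2), $D(\psi,\phi)=D(\psi,\chi\phi)$. So $D$ is the form of the symmetric operator
$$D\psi=i(\chi Lf\psi-(\chi f)L\psi),$$
which preserves $\mathcal D_\Omega$. By the core property, $L\psi$ lies in the domain of $f$ and $D\psi=i(Lf-fL)\psi$.

Let $S=S_{jl}$. The form $[S,f]$ vanishes, so $fS\psi=Sf\psi$. Together with $[L,S]=0$ this gives
$$\langle D\psi,S\phi\rangle=i\langle Lf\psi,S\phi\rangle-i\langle L\psi,Sf\phi\rangle=\langle S\psi,D\phi\rangle .$$
For a form $B$ put $(\delta B)(\psi,\phi)=iB(\psi,D\phi)-iB(D\psi,\phi)$. We have shown that $\delta S=0$, and (3.4.2) says that $\delta g(Q)=(Ag)(Q)$. Hence $\delta(F\bullet S)=(\widetilde AF)\bullet S$ for $F=g(x)h(y)$, and by continuity for all $F$. Applying $\delta$ proves the first assertion.

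Formula (3.5.1) holds for the gradients by 3.4 iii). If it holds for $A$ and $A'$, apply $A$ to the formula for $A'$, apply $A'$ to the formula for $A$, and subtract. The result is the formula for $[A,A']$. ∎

**3.6 Support Theorem.** *Let $(x,y)$, $x\ne y$, lie in the support of some $P_j$. Then $(x,y)$ is a mirror pair. If $\Omega=\mathbb R^n$ and $x\notin Z_V$, then $\sigma_{xy}$ is a mirror of $V$.*

*Proof.* Let $J$ be the set of real analytic $F$ with $F\bullet T=0$, and let $\mathcal Z$ be its common zero set. By (3.3.3), $(x,y)$ lies in the support of $T$, hence in $\mathcal Z$. By 3.4 ii), every point of $\mathcal Z$ off the diagonal is a mirror pair.

Let $A=\nabla f$, $f\in\mathfrak F_V$. By 3.5, $\widetilde AJ\subset J$. So by analyticity an integral curve $(x(t),y(t))$ of $\widetilde A$ that starts in $\mathcal Z$ stays there. Along it, $\dot y-\dot x$ is parallel to $y-x$ and $\dot x+\dot y$ is orthogonal to $y-x$. Thus the perpendicular bisector of $x(t)$ and $y(t)$ does not move, as long as the two points differ.

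Take a small ball about $x$ that misses $Z_V$ and the hyperplane of $\sigma_{xy}$. If $x'$ is reached from $x$ inside this ball by finitely many integral curves of such fields $A$, then $(x',\sigma_{xy}x')\in\mathcal Z$. By Chow's theorem [2], every point of the ball is so reached. Hence $V\circ\sigma_{xy}=V$ on the ball, and therefore everywhere. ∎

## 4. The commutation relations

The support theorem locates the kernel of $P_j$. The estimate (3.3.2) will bound its order.

Let $W$ be a finite group, possibly trivial, generated by linear reflections. Suppose it acts freely on an open set $U\subset\Omega$ with $E(U)=I$. An operator on $\mathcal D_U$ is **of type** $w$ if it takes vectors supported in a compact set $C$ to vectors supported in $wC$. A sum of operators of distinct types vanishes only if each term does. Let $\mathcal R$ consist of $1$ and the reflections in $W$.

**4.1 Lemma.** *Suppose that within $U\times U$ the $P_j$ are supported on the graphs of the elements of $\mathcal R$. Then $P_j=\sum_{w\in\mathcal R}P_j^w$ on $\mathcal D_U$, where $P_j^w$ is a symmetric operator of type $w$ on $\mathcal D_U$. The operators $B^w_{jl}=i(P_j^wQ_l-(wQ)_lP_j^w)$ satisfy $B^w_{jl}\,g(Q)=g(wQ)B^w_{jl}$. If $\psi$ has sufficiently small support, then for each $l$*
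$$\sum_{w,j}\|B^w_{jl}\psi\|^2\le\|\psi\|^2 .\tag{4.1.1}$$

*Proof.* Choose $\theta_w\in C^\infty(U\times U)$ equal to $1$ near the graph of $w$ and to $0$ near the other graphs. Put $P_j^w=\theta_w\bullet P_j$. This form is symmetric because $w=w^{-1}$.

Let $\psi$ be supported in a closed ball $C\subset U$ whose images under $W$ are disjoint. Then $P_j\psi$ is supported in the union of the $wC$, and $P_j^w\psi=E(wC)P_j\psi\in\mathcal D_U$. By a partition of unity, $P_j^w$ is an operator of type $w$.

For $\phi\in\mathcal D_U$, the number $\langle e^{-i\xi\cdot wQ}P_j^we^{i\xi\cdot Q}\psi,\phi\rangle$ is the value at $e^{i\xi\cdot(y-wx)}$ of a distribution with compact support in $\{y=wx\}$. It is therefore a polynomial in $\xi$, and by (3.3.2) its degree is at most one. The vanishing of the quadratic terms says that $B^w_{jl}Q_m=(wQ)_mB^w_{jl}$, which is the intertwining relation. Furthermore
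$$\sum_{w,j}\Big\|P_j^w\psi+\sum_l\xi_lB_{jl}^w\psi\Big\|^2=\|Pe^{i\xi\cdot Q}\psi\|^2 .$$
Let $\xi\to\infty$ along the $l$-th axis and use (3.3.2) to obtain (4.1.1). ∎

**4.2 Structure Theorem, I.** *Suppose $U\subset\Omega$ is open, $E(U)=I$, and $U\times U$ contains no mirror pair. Then the $S_{jl}$ are bounded and commute with all $P_m$ and $Q_m$. The matrix $S=(S_{jl})$ satisfies*
$$S^2=S,\qquad SP=P,\qquad S\,\nabla f(Q)=\nabla f(Q)\quad(f\in\mathfrak F_V).$$
*If the solution is irreducible, $S$ is an orthogonal projection of $\mathbb R^n$.*

*Proof.* By 3.6 we may apply 4.1 with $W$ trivial, so $S_{jl}$ commutes with $Q_m$. It commutes with $L$, hence with $P_m=i[L,Q_m]$. Therefore
$$P_l=i[L,Q_l]=\tfrac12\sum_j(P_jS_{jl}+S_{jl}P_j)=\sum_jS_{lj}P_j .$$
Taking commutators with the $Q_m$ gives $S^2=S$. Then $\sum_j\|S_{jl}\psi\|^2=\langle S_{ll}\psi,\psi\rangle$, so $\|S_{jl}\|\le1$. The third identity is 3.4 iii). Finally, the spectral projections of $S_{jl}$ commute with $Q_m$ and $\overline{P_m}$, so in an irreducible solution $S_{jl}$ is a real scalar. ∎

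**4.3 Corollary.** *Let $d\ge\max(3,2n)$. For almost every polynomial $V$ of degree at most $d$, each irreducible solution is either canonical, or one-dimensional with $P=0$ and $Q$ a critical point of $V$.*

*Proof.* Apply 2.4 and 4.2 with $U=\mathbb R^n$. If $S\ne I$, then $E$ is carried by the finite critical set. So $\mathcal D$ contains a joint eigenvector $\psi$ of the $Q_j$, and $\langle S_{jj}\psi,\psi\rangle=0$ for each $j$. Thus $S=0$ and $P=0$, and irreducibility gives $\dim\mathfrak H=1$. ∎

**4.4 Corollary.** *For an atom with at least two electrons, every diffuse irreducible solution is canonical.*

*Proof.* Apply 2.5 and 4.2. If $S\xi=0$, then $\xi\cdot\nabla V$ vanishes $E$-almost everywhere, hence identically. The nuclear singularities of $V$ force $\xi=0$. ∎

Now let $V$ be nondegenerate on $\mathbb R^n$ with finitely many mirrors. They generate a finite group $W_V$, and we put the origin at a fixed point of it. Write the mirrors as
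$$\sigma_\alpha x=x-\alpha(x)\alpha,\qquad \alpha(x)=\alpha\cdot x,\quad|\alpha|^2=2,$$
with one $\alpha$ for each mirror. Put $U=\mathbb R^n\setminus Z_V$ and $P_\xi=\sum\xi_jP_j$, and use the same notation for other $n$-tuples.

**4.5 Structure Theorem, II.** *For such a $V$, consider a solution with $E(Z_V)=0$. There are symmetric operators $\Pi_j$ and $R_\alpha$ on $\mathcal D_U$ such that*
$$P_j=\Pi_j+i\sum_\alpha\frac{\alpha_j}{\alpha(Q)}R_\alpha,\qquad S_{jl}=\delta_{jl}+\sum_\alpha\alpha_j\alpha_lR_\alpha,\tag{4.5.1}$$
$$i[\Pi_j,Q_l]=\delta_{jl},\qquad[\Pi_j,\Pi_l]=0,\tag{4.5.2}$$
$$R_\alpha Q_\xi=Q_{\sigma_\alpha\xi}R_\alpha,\qquad R_\alpha P_\xi=P_{\sigma_\alpha\xi}R_\alpha,\tag{4.5.3}$$
$$R_\alpha R_\beta=R_\gamma R_\alpha\quad\text{if }\gamma=\pm\sigma_\alpha\beta .\tag{4.5.4}$$

*Proof.* By 2.2, $W_V$ acts freely on $U$, and by 3.6, Lemma 4.1 applies. Multiply (3.5.1) by $\theta_1$. This gives $\sum_jA_j(Q)B^1_{jl}=A_l(Q)$ for $A\in\mathfrak g_V$. These fields span $\mathbb R^n$ at each point of $U$, so $B^1_{jl}=\delta_{jl}$. The term $B^1_{ll}$ now exhausts the bound (4.1.1), and hence $B^\sigma_{jl}=0$ for each mirror $\sigma$.

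Put $\Pi_j=P_j^1$. For $\sigma=\sigma_\alpha$, the part of $S_{jl}$ of type $\sigma$ is $-i\alpha_l\,\alpha(Q)P_j^\sigma$. It is symmetric in $j,l$, and $\alpha(Q)$ is invertible on $\mathcal D_U$. So $P^\sigma_j=\alpha_jM_\alpha$ for a symmetric operator $M_\alpha$. Set
$$R_\alpha=-i\,\alpha(Q)M_\alpha=iM_\alpha\,\alpha(Q).$$
This gives (4.5.1) and the first relations in (4.5.2) and (4.5.3).

We next separate $[P_j,P_l]=0$ into types. Type $1$ gives $[\Pi_j,\Pi_l]=0$. A product of two reflections is not a reflection, so type $\sigma_\alpha$ gives $\alpha_l[\Pi_j,M_\alpha]=\alpha_j[\Pi_l,M_\alpha]$. Hence $R_\alpha$ commutes with $\Pi_\xi$ for $\xi\perp\alpha$.

The part of $L$ of type $\sigma_\alpha$ is $L_\alpha=\frac12(\Pi_\alpha M_\alpha+M_\alpha\Pi_\alpha)$. Since $[\Pi_\alpha,\alpha(Q)]=-2i$, the two expressions for $R_\alpha$ give
$$\Pi_\alpha R_\alpha+R_\alpha\Pi_\alpha=-2i\,\alpha(Q)L_\alpha-2M_\alpha=2iL_\alpha\,\alpha(Q)-2M_\alpha .$$
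The mean of the last two expressions is $i[L_\alpha,\alpha(Q)]-2M_\alpha$. This is zero, because $i[L,\alpha(Q)]=P_\alpha$. Therefore
$$R_\alpha\Pi_\xi=\Pi_{\sigma_\alpha\xi}R_\alpha\quad\text{for all }\xi .\tag{4.5.5}$$

Finally, let $w\ne1$ be a product of two mirrors. In a factorization $w=\sigma_\alpha\sigma_\beta$, both vectors lie in the plane $(1-w)\mathbb R^n$, and $\alpha$ determines $\beta$. Let $\alpha^+$ be our chosen vector among $\pm\sigma_\alpha\beta$. Then $w=\sigma_{\alpha^+}\sigma_\alpha$, so $\alpha\mapsto\alpha^+$ permutes the first factors, without fixed points. Put $C_\alpha=R_\alpha R_\beta$. The part of $[P_j,P_l]=0$ of type $w$ says
$$\sum_\alpha c_\alpha(Q)\,C_\alpha=0,\qquad c_\alpha(z)=\frac{\alpha\wedge\alpha^+}{\alpha(z)\,\alpha^+(z)},$$
where $\wedge$ is the determinant in that plane.

Clear denominators, so that the coefficients become homogeneous polynomials of one degree. By (4.5.5), $C_\alpha\Pi_\xi=\Pi_{w\xi}C_\alpha$. Multiplying the relation on the left by $\Pi_{w\xi}$, on the right by $\Pi_\xi$, and subtracting, thus differentiates its coefficients. Differentiate until they are constants. It follows that $\sum c_\alpha(z)C_\alpha=0$ as a rational function of a numerical variable $z$.

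Only $c_\alpha$ and $c_{\alpha^+}$ have a pole on $\alpha^+(z)=0$. There the ratio $(\eta\wedge\alpha^+)/\eta(z)$ is the same for all $\eta$ in the plane not parallel to $\alpha^+$, so the two residues are opposite and nonzero. Hence $C_\alpha=C_{\alpha^+}$, which is (4.5.4). The second relation in (4.5.3) now follows from (4.5.1), (4.5.4) and (4.5.5). ∎

## 5. The Bose-like oscillator in several variables

By 4.5, the function $|x|^2$ is classical for the solutions considered there, whatever $V$ may be. So they also solve the equations of the isotropic oscillator. Moving the origin changes $N$ by an infinitesimally $N$-bounded operator, and does not affect regularity. Put
$$a_j=2^{-1/2}(Q_j+iP_j),\qquad a_j^*=2^{-1/2}(Q_j-iP_j).$$

**5.1 Lemma.** *Suppose a regular irreducible solution satisfies $i[P_j,|Q|^2]=2Q_j$. Denote the closure of $N$ again by $N$.*

*i) $\mathfrak U$ acts on $C^\infty(N)=\bigcap_r\operatorname{Dom}N^r$. The spectrum of $N$ lies in $\{\lambda,\lambda+1,\dots\}$, where $\lambda$ is its least eigenvalue. The $a_j$ lower the eigenvalue by $1$ and the $a_j^*$ raise it by $1$.*

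*ii) Let $\mathfrak S$ be the span of the eigenvectors of $N$. Then $\mathfrak U\psi$ is dense for each nonzero $\psi\in\mathfrak S$.*

*iii) If $A\ne0$ and $B$ are symmetric elements of $\mathfrak U$ with $AuB=BuA$ for all $u\in\mathfrak U$, then $B$ is a scalar multiple of $A$.*

*Proof.* i) This is the usual ladder argument. On $\mathcal D$ we have $[N,a_j]=-a_j$ and $\|a_j\psi\|^2+\|a_j^*\psi\|^2\le2\langle N\psi,\psi\rangle$. So $a_j$ and $a_j^*$ extend to $\operatorname{Dom}N^{1/2}$, which is a core for $Q_j$ and $\overline{P_j}$. The identity
$$\langle a_j\psi,N\phi\rangle-\langle N\psi,a_j^*\phi\rangle=-\langle a_j\psi,\phi\rangle$$
extends to $\operatorname{Dom}N$. Differentiating $\langle a_je^{-itN}\psi,e^{-itN}\phi\rangle$ gives $a_je^{-itN}=e^{-it(N+1)}a_j$. Hence $a_jg(N)=g(N+1)a_j$ for bounded Borel $g$, and similarly for $a_j^*$.

These operators therefore preserve $C^\infty(N)$, and by taking adjoints one sees that they satisfy there all polynomial relations valid on $\mathcal D$. The spectral projections of $e^{2\pi iN}$ commute with them, so $e^{2\pi iN}$ is a scalar. Also $N\geq0$.

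ii) Since $N\in\mathfrak U$, the space $\mathfrak U\psi$ is the sum of its intersections with the eigenspaces. The $a_j$ and $a_j^*$ are bounded on each eigenspace. So the projection onto the closure of $\mathfrak U\psi$ commutes with $N$, $a_j$ and $a_j^*$, and equals $I$.

iii) This is an analogue of Martindale's lemma on prime rings. Let $\mathfrak K$ be the sum of the first $M$ eigenspaces. On any finite sum of eigenspaces the projection onto $\mathfrak K$ is a polynomial in $N$. So the compressions of $\mathfrak U$ to $\mathfrak K$ form a $*$-algebra of bounded operators. It is irreducible by ii), hence weakly dense in the algebra of all bounded operators on $\mathfrak K$.

Let $\psi,\phi\in\mathfrak S$, with $A\phi\ne0$, and take $M$ large. The identity $\langle uB\psi,A\phi\rangle=\langle uA\psi,B\phi\rangle$ then holds for every bounded $u$ on $\mathfrak K$. Operators $u$ of rank one give $\|A\phi\|^2B\psi=\langle A\phi,B\phi\rangle A\psi$. ∎

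The next lemma goes in the opposite direction.

**5.2 Lemma.** *Let $\mathfrak S$ be an algebraic orthogonal sum of Hilbert spaces $\mathfrak H_m$, $m\geq0$. Let $P_j,Q_j$ be symmetric operators on $\mathfrak S$ such that the $Q_j$ commute, $a_j\mathfrak H_m\subset\mathfrak H_{m-1}$, and $N=\lambda+m$ on $\mathfrak H_m$. Then on $\mathcal D=C^\infty(N)$ they form a regular solution for $\frac12|x|^2$. They also form a solution for every $V$ that is a smooth function of classical polynomials, provided $E(\Omega)=I$.*

*Proof.* The norms of $P_j$ and $Q_j$ on $\mathfrak H_m$ are $O(\sqrt{m+1})$. So the vectors of $\mathfrak S$ are analytic for $|Q|^2$, and the closures of the $Q_j$ are commuting selfadjoint operators [11].

For $\psi\in\mathfrak S$, the series for $\psi_t=e^{it\xi\cdot Q}\psi$ converges in the graph norm of every power of $N$. Let $|\xi|=\|\psi\|=1$ and $h(t)=\langle(N+1)^r\psi_t,\psi_t\rangle$. As in the commutator method of [9],
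$$|h'(t)|\le C_r\langle(N+1)^{r-1/2}\psi_t,\psi_t\rangle\le C_r\,h(t)^{1-1/(2r)} .$$
Thus $e^{i\xi\cdot Q}$ is bounded in each of these norms by a polynomial in $|\xi|$. By Fourier inversion, $g(Q)$ preserves $\mathcal D$ for $g\in C_c^\infty$.

The relation $[N,a_j]=-a_j$ and its adjoint are (EM) for $\frac12|x|^2$. By (3.3.1), (EM) then holds for every classical $V$. ∎

We first treat central potentials. Let $\lambda>0$, and let $\nu$ be a probability measure on the unit sphere that is invariant under $\omega\mapsto-\omega$. In polar coordinates $x=r\omega$, put
$$\mathfrak H=L^2\big(r^{2\lambda-1}e^{-r^2}dr\,d\nu(\omega)\big).$$
Let $\mathfrak H_m$ consist of the polynomials of degree at most $m$ that are orthogonal to those of lower degree. Let $Q_j$ be multiplication by $x_j$, let $N_0=\lambda+m$ on $\mathfrak H_m$, and put $P_j=i[N_0,Q_j]$.

**5.3 Theorem.** *For every $V=v(|x|)$ on $\mathbb R^n\setminus\{0\}$, these operators form a regular irreducible solution. Different pairs $(\lambda,\nu)$ give inequivalent solutions. The solution is diffuse if $n\ge2$ and $\nu$ is absolutely continuous. In particular this applies to the hydrogen atom.*

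Here and below, an equivalence is a unitary operator intertwining the $Q_j$ and the $\overline{P_j}$. For a regular solution, $N$ is the closure of $\frac12\sum(\overline{P_j}^{\,2}+Q_j^2)$ on its natural domain. So an equivalence intertwines $N$, and a projection as in 3.1 ii) commutes with $N$.

*Proof.* By orthogonality and parity, $Q_j\mathfrak H_m\subset\mathfrak H_{m-1}\oplus\mathfrak H_{m+1}$. So $a_j$ lowers the degree, and $N=\frac12\sum(a_ja_j^*+a_j^*a_j)$ is the part of $|Q|^2$ that preserves degree.

The space $\mathfrak H_m$ is spanned by the products $L_s^{\lambda+l-1}(r^2)Y_l(x)$ with $2s+l=m$. Here $L_s^\gamma$ is a Laguerre polynomial, and $Y_l$ is homogeneous of degree $l$ and orthogonal in $L^2(\nu)$ to all polynomials of lower degree. The middle coefficient in the Laguerre recursion is $2s+\gamma+1=\lambda+m$. Hence $N=N_0$, and 5.2 applies.

The lowest eigenspace consists of the constants, which are cyclic for $Q$. This gives irreducibility. The distribution of $Q$ in that state determines $\lambda$ and $\nu$. ∎

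For nondegenerate potentials this freedom disappears.

**5.4 Definition.** Let $W$ be a finite group generated by reflections $\sigma_\alpha$ of $\mathbb R^n$, and let $k$ be a real $W$-invariant function on its reflections. The **rational Cherednik algebra** [7] is generated by $W$, by commuting elements $a_j$, and by commuting elements $a_j^*$. Writing $s_\alpha$ for $\sigma_\alpha$ as an element of the algebra, the remaining relations are
$$s_\alpha a_\xi=a_{\sigma_\alpha\xi}s_\alpha,\qquad s_\alpha a^*_\xi=a^*_{\sigma_\alpha\xi}s_\alpha,\qquad[a_j,a_l^*]=\delta_{jl}+\sum_\alpha k_\alpha\alpha_j\alpha_ls_\alpha .\tag{5.4.1}$$

We use the following facts from [8, §§2, 4.1], where the parameter is $c=-k$. Let $\tau$ be an irreducible representation of $W$.

* The module induced from $\tau$, with the $a_j$ acting on $\tau$ by zero, is $\mathbb C[a^*]\otimes\tau$.
* It carries a $W$-invariant Hermitian form, positive on $\tau$ and unique up to scale, for which $a_j^*$ is adjoint to $a_j$.
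* Its quotient by the kernel of the form is its unique simple quotient $L_k(\tau)$.
* The element $\frac12\sum(a_ja_j^*+a_j^*a_j)$ acts as the degree plus a constant.

One calls $L_k(\tau)$ **unitary** if the form is positive definite on it. In that case 5.2 applies to $Q_j=2^{-1/2}(a_j+a_j^*)$ and $P_j=2^{-1/2}i(a_j^*-a_j)$. We say that $(W,k,\tau)$ is **admissible** if every $k_\alpha>0$, $L_k(\tau)$ is unitary, and $E$ vanishes on the reflecting hyperplanes.

For trivial $\tau$ and $k>0$ the triple is admissible. Then $\mathfrak H=L^2(\prod|\alpha(x)|^{2k_\alpha}dx)$, the $iP_j$ are Dunkl's operators, and the eigenvectors of $N$ are the generalized Hermite functions [6], [14]. The trivial group gives the Schrödinger representation. For $n=1$ and $W=\{\pm1\}$, the trivial and sign characters give the oscillators of [15], with $\mu=k>0$ and $\mu=-k\in(-\frac12,0)$ respectively. For the symmetric and dihedral groups, the unitary $L_k(\tau)$ are listed in [8].

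**5.5 Representation Theorem.** *Let $V$ be a nondegenerate analytic function on $\mathbb R^n$ with finitely many mirrors, for example any nondegenerate polynomial. Every diffuse, regular, irreducible solution for $V$ is equivalent to the one given by $L_k(\tau)$, for exactly one admissible triple $(W,k,\tau)$ in which $W$ is generated by mirrors of $V$. Conversely, every such triple gives a regular irreducible solution for $V$ with $E$ absolutely continuous.*

*Proof.* Take a solution as in the statement. Both 4.5 and 5.1 apply.

*The multiplicities.* Fix $\alpha$. Choose a real homogeneous polynomial $p$ of even degree $m\ge2$ with $p(\alpha)=\frac12$ and $p(\beta)=0$ for the other mirrors. Put $v=\alpha(Q)^m$ and $u=p(x-y)\bullet T$. Then $u$ is a combination of iterated commutators, so $u\in\mathfrak U$. By (4.5.1),
$$u=vR_\alpha=R_\alpha v\quad\text{on }\mathcal D_U .\tag{5.5.1}$$
By (4.5.3), $R_\alpha^2$ commutes with $\mathfrak U$ on $\mathcal D_U$. So 5.1 iii) applies to $A=v^2$ and $B=u^2$. Since $v$ is invertible on $\mathcal D_U$, we get $R_\alpha^2=k_\alpha^2$ for a number $k_\alpha\ge0$. Thus $R_\alpha$ extends to a bounded selfadjoint operator.

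*Extension across $Z_V$.* The space $\mathcal D_U$ need not be a core for $N$, so we must prove that $R_\alpha$ commutes with $e^{itN}$. Write $u=\sum u_r$ and $v=\sum v_r$ as finite sums in $\mathfrak U$, with $[N,u_r]=ru_r$ and $[N,v_r]=rv_r$. One polynomial in $\operatorname{ad}N$ takes $u$ to $u_r$ and $v$ to $v_r$. Since $R_\alpha$ commutes with $N$ on $\mathcal D_U$, we have $u_r=R_\alpha v_r$ there. For $\psi\in C^\infty(N)$ and $\phi\in\mathcal D_U$,
$$\langle u_r\psi,\phi\rangle=\langle\psi,v_r^*R_\alpha\phi\rangle=\langle R_\alpha v_r\psi,\phi\rangle .$$
So $u_r=R_\alpha v_r$ on all of $C^\infty(N)$. Consequently
$$e^{itN}R_\alpha v\psi=\sum_re^{irt}u_re^{itN}\psi=R_\alpha e^{itN}v\psi .$$
As $v\mathcal D_U=\mathcal D_U$ is dense, $R_\alpha$ commutes with $e^{itN}$, and so preserves $\mathfrak S$.

The first relation in (4.5.3) extends to $\mathfrak S$ because $\mathcal D_U$ is a core for $Q_\xi$. The second follows from $P_\xi=i[N,Q_\xi]$. The formula for $S_{jl}=[a_j,a_l^*]$ in (4.5.1) extends by taking adjoints.

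*The group.* Let $W$ be generated by the $\sigma_\alpha$ with $k_\alpha>0$, and for these put $s_\alpha=R_\alpha/k_\alpha$. By (4.5.4), $s_\alpha R_\beta s_\alpha=R_\gamma$ with $\gamma=\pm\sigma_\alpha\beta$. So $k$ is $W$-invariant. Each reflection in $W$ is conjugate to one of the generators, so $k>0$ exactly on the reflections of $W$.

Suppose $\sigma_\alpha\sigma_\beta\in W$ has order $q$. Then $(\sigma_\alpha\sigma_\beta)^{q-1}\sigma_\alpha=\sigma_\beta$, and the left side is an iterated conjugate of a generator. Hence $(s_\alpha s_\beta)^{q-1}s_\alpha=s_\beta$. These are the Coxeter relations, so $\sigma_\alpha\mapsto s_\alpha$ is a unitary representation of $W$. Thus (5.4.1) holds on $\mathfrak S$.

*The module.* Choose an irreducible $W$-subspace $\tau$ of the lowest eigenspace of $N$. It is annihilated by the $a_j$, so $\mathbb C[a^*]\tau$ is a submodule. This submodule is dense by 5.1 ii), and its graded pieces have finite dimension, so it equals $\mathfrak S$. The inner product is positive definite, whence $\mathfrak S\cong L_k(\tau)$. The triple is admissible because the solution is diffuse.

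An equivalence intertwines $N$ and $\mathfrak U$, hence by (5.5.1) the $R_\alpha$. It therefore preserves $W$, $k$, and the lowest eigenspace $\tau$. This proves uniqueness.

*The converse.* Let $(W,k,\tau)$ be admissible, with $V$ invariant under $W$. By (5.4.1) and the expansion of $g(y)-g(x)$ in 3.2,
$$i[P_j,g(Q)]=(\partial_jg)(Q)+\sum_\alpha k_\alpha\alpha_j\Big(\frac{g-g\circ\sigma_\alpha}{\alpha}\Big)(Q)\,s_\alpha\tag{5.5.2}$$
for smooth $g$. So $V$ is classical, and by 5.2 and (3.3.1) we have a regular solution for $V$.

A projection commuting with the $Q_j$ and $\overline{P_j}$ commutes with $N$. It therefore preserves $\mathfrak S$ and commutes there with $\mathfrak U$, which contains $\alpha(Q)^ms_\alpha$. Since $\alpha(Q)$ is injective, it commutes with $s_\alpha$. By the simplicity of $L_k(\tau)$, it is $0$ or $I$.

Finally let $\psi\in\mathfrak S$, and let $g$ be supported in a fixed compact set that misses the reflecting hyperplanes. By (5.5.2),
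$$\Big|\int\partial_jg\;d\langle E\psi,\psi\rangle\Big|\le C\sup|g| .$$
A measure whose first derivatives are locally measures is absolutely continuous. The hyperplanes are null for $E$, so $E$ is absolutely continuous. ∎

The answer to Wigner's question needs neither regularity nor irreducibility.

**5.6 Corollary.** *Let $V$ be a nondegenerate analytic function on $\mathbb R^n$. Every diffuse solution for $V$ is canonical if and only if $V$ has no mirror.*

*Proof.* If there is no mirror, (4.5.1) reads $S_{jl}=\delta_{jl}$. If $\sigma$ is a mirror, take $W=\{1,\sigma\}$, any $k>0$, and $\tau$ trivial. By (5.5.2) this is a solution for $V$. It is diffuse and not canonical. ∎
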